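# Gravastars with a regular bulk in the Randall–Sundrum braneworld

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braneworld gravastars have so far been obtained from the effective four-dimensional equations, with a postulated Weyl term and no bulk. We construct gravastars that solve the complete five-dimensional Randall–Sundrum II equations. They have a core with $p=-\rho$, a stiff shell, smooth transition layers and a vacuum exterior. Their matter obeys the dominant energy condition, and their bulk is empty, regular and asymptotically anti-de Sitter. They exist for every AdS radius $\ell$ not exceeding their radius, provided the compactness is below a constant independent of $\ell$. The Weyl term is an output, and we compute its leading effect on the thickness, energy and entropy of the shell. For gravastars arbitrarily close to the black hole limit we also construct an exact regular bulk, at the cost of a residual brane stress that vanishes as $\ell\to0$.

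## 1. Introduction

In the Randall–Sundrum II model (RSII), matter lives on a single brane in a five-dimensional (5D) anti-de Sitter bulk [1]. Linearized gravity on the brane is Einstein gravity with short-range corrections [2]. The nonlinear equations on the brane are not closed, because they contain the projected bulk Weyl tensor [3].

Stars in RSII have been studied in two ways. One may choose the Weyl term and solve the brane equations [4], with no guarantee that a regular bulk exists. Alternatively, one may solve for the bulk. This has been done to second order in perturbation theory [5], and numerically for fluid stars [6] and black holes [7].

The gravastar of Mazur and Mottola [8] consists of a core with $p=-\rho$, a shell with $p=\rho$ and an empty exterior. Cattoen, Faber and Visser showed that a gravastar with continuous pressure must be anisotropic somewhere [9].

Arbañil, Moraes and Malheiro [10] placed this model on an RSII brane. They set the nonlocal energy density to zero, assumed a Schwarzschild exterior and used a thin-shell approximation. Other treatments assume a conformal symmetry [11], an equation of state for the Weyl terms [12] or a metric potential [13]. The same approach was recently used with a timelike extra dimension [14]. None of these works constructs the bulk.

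Here we remove the assumptions on the Weyl term and prove that RSII gravastars exist as exact 5D solutions (Theorem 1). To our knowledge these are the first ones. The theorem requires a small compactness. Theorem 2 gives a weaker result at any compactness.

## 2. Braneworld field equations

### 2.1. Basic equations

The bulk metric and the $\mathbb Z_2$-symmetric brane satisfy
$$R_{ab}=-\frac{4}{\ell^2}g_{ab},\tag{1}$$
$$K_{\mu\nu}=-\frac{\gamma_{\mu\nu}}{\ell}-4\pi G\ell\,S_{\mu\nu},\qquad S_{\mu\nu}=T_{\mu\nu}-\tfrac13T\gamma_{\mu\nu}.\tag{2}$$
Here $\gamma$ is the induced metric, $K$ is the extrinsic curvature for the normal $n$ pointing into the bulk, and the brane tension is $\lambda=3/(4\pi G\ell^2)$. These equations imply [3]
$$G_{\mu\nu}=8\pi G\left(T_{\mu\nu}+6\lambda^{-1}\pi_{\mu\nu}\right)-E_{\mu\nu},\tag{3}$$
where $\pi_{\mu\nu}$ is quadratic in $T_{\mu\nu}$ and $E_{\mu\nu}=\mathcal C^a{}_{\mu b\nu}n_an^b$ is the projected Weyl tensor. We write $\rho_W=-E_{\mu\nu}u^\mu u^\nu/8\pi G$, with $u^\mu$ the static four-velocity. This is a positive multiple of the nonlocal energy density $\mathcal U$ of [4, 10].

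### 2.2. Static structure equations

We use coordinates $(t,\mathbf x,z)$, place the brane at $z=\ell$, and set
$$g=\frac{\ell^2}{z^2}\hat g,\qquad \hat g=\eta+h,\qquad z\ge\ell .$$
The tensor $h$ is static and $O(3)$ invariant, but is not treated as infinitesimal. Until the end of Section 4, $\nabla$, $\Gamma$ and raised bulk indices refer to $\hat g$. Define
$$\xi_a=\Gamma_a-\frac3z h_{az}-\frac1z h_{zz}\delta^z_a,\qquad \Gamma_a=\hat g^{cd}\Gamma_{acd}.\tag{4}$$
The condition $\xi=0$ is a nonlinear variant of the modified harmonic gauge of [15]. The last term in (4) is chosen to make our estimates uniform in $\ell$.

We need the conformal transformation law and the harmonic form of the Ricci tensor [16]:
$$R_{ab}+\frac4{\ell^2}g_{ab}=\hat R_{ab}-\frac3z\Gamma^z_{ab}+\Big[\frac{4(1-\hat g^{zz})}{z^2}-\frac{\Gamma^z}{z}\Big]\hat g_{ab},$$
$$\hat R_{ab}=-\tfrac12\hat g^{cd}\partial_c\partial_dh_{ab}+\nabla_{(a}\Gamma_{b)}+Q_{ab},\qquad Q_{ab}=\hat g^{cd}\hat g^{ef}\big(\partial_eh_{ca}\partial_fh_{db}-\Gamma_{ace}\Gamma_{bdf}\big).$$
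Eliminate $\Gamma_a$ by (4), using $\Gamma^z_{ab}+\Gamma^c_{ab}h_{cz}=\partial_{(a}h_{b)z}-\frac12\partial_zh_{ab}$ and $1-\hat g^{zz}=\hat g^{zc}h_{cz}$. This gives the identity
$$R_{ab}+\frac4{\ell^2}g_{ab}=-\tfrac12H_{ab}+\nabla_{(a}\xi_{b)}-\frac{\xi^z}{z}\hat g_{ab},\tag{5}$$
where
$$H_{ab}=\Big(\Delta+\partial_z^2-\frac3z\partial_z\Big)h_{ab}+\frac6{z^2}\delta^z_{(a}h_{b)z}-2\delta^z_{(a}\partial_{b)}\frac{h_{zz}}z-f_{ab},$$
$$f_{ab}=-(\hat g^{cd}-\eta^{cd})\partial_c\partial_dh_{ab}-\frac2zh_{zz}\Gamma^z_{ab}+\frac2{z^2}\hat g^{z\mu}h_{\mu z}\hat g_{ab}+2Q_{ab},\tag{6}$$
and $\Delta$ is the flat Laplacian in $\mathbf x$. With $L_{\alpha,\beta}=\Delta+\partial_z^2-\alpha z^{-1}\partial_z+\beta z^{-2}$, the reduced equations $H_{ab}=0$ are triangular:
$$L_{5,8}h_{zz}=f_{zz},\qquad L_{3,3}h_{\mu z}=f_{\mu z}+z^{-1}\partial_\mu h_{zz},\qquad L_{3,0}h_{\mu\nu}=f_{\mu\nu}.\tag{7}$$

## 3. Gravastar in the braneworld

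### 3.1. General remarks

Write $\gamma=-A^2dt^2+B^2dr^2+\varrho^2d\Omega^2$, with $r=|\mathbf x|$. Conservation of $T_{\mu\nu}$, which follows from (1) and (2), reads
$$p_r'+(\rho+p_r)\frac{A'}A+2(p_r-p_t)\frac{\varrho'}\varrho=0.\tag{8}$$
It forbids a jump from $p=-\rho$ to $p=\rho$ in bounded matter. The surface layers used in [8] would be squared in (3). We therefore resolve them into smooth anisotropic layers, as in [9].

Fix $0<r_1<r_2<r_3<R$ and two smooth profiles, each monotone on $[r_1,r_2]$ and on $[r_3,R]$:

- $\chi_c$ equals 1 for $r\le r_1$ and 0 for $r\ge r_2$;
- $\chi_s$ equals 1 on $[r_2,r_3]$ and 0 outside $[r_1,R]$.

For constants $\rho_0,\rho_s>0$, put $\sigma=r(\rho_0|\chi_c'|+\rho_s|\chi_s'|)$ and
$$\rho=\rho_0\chi_c+\frac{\rho_s\chi_s}{A^2}+\sigma,\qquad p_r=-\rho_0\chi_c+\frac{\rho_s\chi_s}{A^2},$$
$$p_t=p_r+\frac{\varrho}{2\varrho'}\Big(-\rho_0\chi_c'+\frac{\rho_s\chi_s'}{A^2}+\sigma\frac{A'}A\Big).\tag{9}$$
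This matter satisfies (8) for every brane metric. Let $\epsilon=8\pi G(\rho_0+\rho_s)R^2$.

**Theorem 1.** *Fix the profiles as functions of $r/R$, and an integer $s\ge6$. There is $\epsilon_0>0$ such that, for all $0<\epsilon\le\epsilon_0$ and all $0<\ell\le R$, equations (1) and (2) with the matter (9) have a static, spherically symmetric solution of class $C^{s-2}$ on $z\geq\ell$ with the following properties.*

*(i) $h$ is $O(\epsilon)$ and tends to zero at infinity. In a static orthonormal frame, the bulk Weyl tensor is $O(\epsilon/\ell^2)$ and tends to zero at infinity.*

*(ii) The matter obeys the dominant energy condition.*

*(iii) The total mass is $M=(1+O(\epsilon))\int\rho\,d^3x$.*

*(iv) $|G_{\mu\nu}-8\pi GT_{\mu\nu}|\lesssim\epsilon\,\ell^2R^{-4}\,[1+\ln(R/\ell)]$ on the whole brane.*

Implied constants depend only on $s$ and the profiles. The proof occupies the rest of this section and Section 4, where we set $R=1$.

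### 3.2. Interior, shell and exterior

For any metric, (9) gives exactly the three regions of [8, 10]:

- Interior, $r\le r_1$: $p_r=p_t=-\rho=-\rho_0$.
- Shell, $r_2\le r\le r_3$: $p_r=p_t=\rho=\rho_s/A^2$.
- Exterior, $r\ge R$: $p_r=p_t=\rho=0$.

Everywhere $\rho\ge|p_r|+\sigma$. If $h$ and $\partial h$ are $O(\epsilon)$, then $|p_t-p_r|\le(\frac12+O(\epsilon))\sigma\le\sigma$. Property (ii) therefore follows from the bounds obtained below.

### 3.3. The bulk

A tilde denotes the Fourier transform in $\mathbf x$. Let $k=|\mathbf k|$ and
$$\langle k\rangle=\sqrt{1+k^2},\qquad \Lambda=(\langle k\rangle/k)^{1/4},\qquad \vartheta=e^{-k(z-\ell)/2},\qquad \omega=\langle k\rangle^{-s}\vartheta .$$
Among functions whose transforms are continuous for $\mathbf k\ne0$, define Banach spaces by the bounds
$$\mathcal W_j:\ |\tilde u|\le c\,k^{j-2}\Lambda\omega\quad(j=0,1,2),\qquad \mathcal Y:\ |\tilde u|\le c\,\omega,\qquad \mathcal Y_*:\ |\tilde u|\le c\min(1,\langle k\rangle z)\,\omega .$$
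In each case the norm is the least $c$. Integration over $\mathbf k$ shows that
$$|u|\lesssim(1+z)^{-j-3/4}\|u\|_{\mathcal W_j}.\tag{10}$$

**Lemma 1.** *Multiplication is bounded from $\mathcal W_0\times\mathcal W_j$ to $\mathcal W_j$. For $i+j\ge2$ it is bounded from $\mathcal W_i\times\mathcal W_j$ to $\mathcal Y\subset\mathcal W_2$, and the transform of the product is continuous at $\mathbf k=0$. Moreover, at each $z$, for $u,v\in H^1(\mathbb R^3)$,*
$$\Big|\int Vuv\,d^3x\Big|\lesssim\|V\|_{\mathcal W_2}\|\partial_{\mathbf x}u\|_{L^2}\|\partial_{\mathbf x}v\|_{L^2}.\tag{11}$$

*Proof.* In a convolution put $q=|\mathbf q|$ and $q'=|\mathbf k-\mathbf q|$. The exponential weights combine correctly because $k\le q+q'$. For $i+j\ge2$ we have $q^{i-2}q'^{\,j-2}\le1+q^{-2}+q'^{-2}$. Also $\langle k\rangle^s\lesssim\langle q\rangle^s+\langle q'\rangle^s$. So the bound in $\mathcal Y$ follows from
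$$\sup_{\mathbf k}\int(1+q^{-2}+q'^{-2})\Lambda(q)\Lambda(q')\big(\langle q\rangle^{-s}+\langle q'\rangle^{-s}\big)d^3q<\infty .$$
This holds because $s>3$ and the singularities have total degree at most $5/2$. The remaining products reduce to this case through $k\le q+q'$. Continuity holds because the convolution is between $L^{5/4}$ and $L^5$, or between $L^2$ and $L^2$.

Finally, $|\tilde V|\le\|V\|_{\mathcal W_2}/k$, and $2\pi^2/k$ is the transform of $r^{-2}$. Hardy's inequality, applied to the functions with transforms $|\tilde u|$ and $|\tilde v|$, gives (11). ∎

Let $\mathcal X$ be the space of static, $O(3)$-invariant $h$ with finite norm
$$\|h\|=\|h\|_{\mathcal W_0}+\|\partial_zh\|_{\mathcal W_1}+\big\|(\partial_z^2h,\ z^{-1}\partial_zh,\ z^{-2}h_{az})\big\|_{\mathcal W_2}.$$
Then $\partial h$ and $z^{-1}h_{az}$ lie in $\mathcal W_1$, while $\partial^2h$ and $z^{-1}\partial h_{az}$ lie in $\mathcal W_2$. For small $\|h\|$, power series in $h$ converge in the algebra $\mathcal W_0$. Also $\hat g^{az}-\delta^a_z=-\hat g^{ac}h_{cz}$ lies in $z\mathcal W_1$.

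Every term in (6) is thus in $\mathcal W_0\mathcal W_2$ or $\mathcal W_1\mathcal W_1$, so $f_{ab}\in\mathcal Y$.

The component $f_{zz}$ gains a factor $z$. The factors $\partial_eh_{cz}$ and $\Gamma_{zce}$ in $Q_{zz}$ lie in $\mathcal W_1\cap z\mathcal W_2$, and so does $h_{zz}/z$. Hence all terms of $f_{zz}$ are in $z\mathcal W_1\mathcal W_2$, except those of the form $z\,u\,\partial_iv$, with $u\in\mathcal W_0$ and $v=z^{-1}\partial h_{zz}\in\mathcal W_2$. For these we write $u\,\partial_iv=\partial_i(uv)-v\,\partial_iu$. Therefore
$$\|f\|_{\mathcal Y}+\|f_{zz}\|_{\mathcal Y_*}\lesssim\|h\|^2.\tag{12}$$

**Lemma 2.** *Fix $k>0$ and replace $\Delta$ by $-k^2$. Consider the following problems on $z\ge\ell$:*

- *(I) $L_{3,0}y=f$, with $y'(\ell)=b$;*
- *(II) $L_{3,3}y=f$, with $y(\ell)=0$;*
- *(III) $L_{5,8}y=f$, with $y'(\ell)-4y(\ell)/\ell=b$.*

*Assume $|f|\le\vartheta$ and $(k+\ell^{-1})|b|\le1$. In (III) assume also $|f|\le\langle k\rangle z\vartheta$. Each problem has a unique bounded solution, and*
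$$(k^2+\beta z^{-2})|y|+(k+z^{-1})|y'|+|y''|\lesssim\vartheta ,$$
*with an extra factor $\Lambda$ in case (III).*

*Proof.* The bounded homogeneous solutions are $z^2K_2(kz)$, $z^2K_1(kz)$ and $z^3K_1(kz)$, respectively. None satisfies its homogeneous boundary condition. Variation of parameters therefore gives a unique bounded solution, and it decays at infinity.

The equations for $y$, $y/z$ and $y/z^2$, respectively, have zeroth-order coefficient $-k^2$. So the comparison principle applies. Substitution shows that the following are upper barriers for $|y|$:
$$\text{(I)}\ \ \frac1{k^2}+\frac{|b|z^2K_2(kz)}{k\ell^2K_1(k\ell)}\le\frac3{k^2},\qquad\text{(II)}\ \ z^2,\qquad\text{(III)}\ \ z^2\big[3+2\ln(1+\langle k\rangle z)\big].$$
In (I) we used $K_2(x)/K_1(x)\le1+2/x$. In (III), applying $L_{5,8}$ gives at most $-2\langle k\rangle z/(1+\langle k\rangle z)$, and the boundary operator gives at most $-4\ell$.

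For $kz\ge10$, all three operators have negative zeroth-order coefficient and satisfy $L_{\alpha,\beta}\vartheta\le-0.4k^2\vartheta$. If $k\ell\ge10$, then $3k^{-2}\vartheta$ is a barrier for the whole problem. Otherwise a multiple of it continues the previous bound beyond $z=10/k$. Thus $|y|\lesssim k^{-2}\vartheta$ in (I), and $|y|\lesssim\min(z^2,k^{-2})\vartheta$ in (II). The latter bound holds in (III) with a factor $\Lambda$.

On the interval $[z,z+\min(z,k^{-1})]$ the rescaled equation has bounded coefficients. This gives the derivative bounds, except in case (I) for $kz<1$. There we integrate $(z^{-3}y')'=z^{-3}(k^2y+f)$ from $z$ to $1/k$, which gives $|y'|\lesssim z$. The equation then bounds $y''$. ∎

## 4. Junction conditions

### 4.1. The boundary value problem

On the brane we impose $h_{\mu z}=0$, the junction condition (2), and $\xi_z=0$. Boundary conditions of this type were used numerically in [7]. With $N=\sqrt{1+h_{zz}}$, we have on the brane
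$$K_{\mu\nu}=\frac1N\Big(\frac12\partial_zh_{\mu\nu}-\frac{\gamma_{\mu\nu}}\ell\Big),\qquad \xi_z=\frac{\partial_zh_{zz}}{2N^2}-\frac12\gamma^{\mu\nu}\partial_zh_{\mu\nu}-\frac{4h_{zz}}\ell .$$
The last two conditions therefore become
$$\partial_zh_{\mu\nu}=-\frac2\ell(N-1)\gamma_{\mu\nu}-8\pi G\ell NS_{\mu\nu},\qquad \partial_zh_{zz}=N^2\Big[\frac8\ell(h_{zz}+1-N)-8\pi G\ell NS\Big],\tag{13}$$
where $S=\gamma^{\mu\nu}S_{\mu\nu}$. We write them as
$$\partial_zh_{\mu\nu}+\ell^{-1}h_{zz}\eta_{\mu\nu}=b_{\mu\nu},\qquad \partial_zh_{zz}-4\ell^{-1}h_{zz}=b_z,\tag{14}$$
and use the norm $\|b\|=\sup(k+\ell^{-1})\langle k\rangle^s|\tilde b|$.

Each $b$ is the sum of a matter term and a term $\ell^{-1}h_{zz}\varphi(h)$, with $\varphi$ analytic and $\varphi(0)=0$. The latter has norm $\lesssim\|h\|^2$. Indeed, both its product with $\ell^{-1}$ and its gradient are in $\mathcal W_0\mathcal W_2+\mathcal W_1\mathcal W_1$.

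For the matter term, note that $(k+\ell^{-1})\ell\le2\langle k\rangle$. The functions with $|\tilde u|\lesssim\langle k\rangle^{-s-1}$ form a Banach algebra. It contains $\chi h$ and $\chi\,\partial_ih$ for every $\chi\in C_c^\infty(\mathbb R^3)$. By (9), $GS_{\mu\nu}$ is a power series in such functions, with smooth, compactly supported coefficients of size $\epsilon$. Hence
$$\|b\|\lesssim\epsilon+\|h\|^2.\tag{15}$$

Given $f$ and $b$, solve (7) and (14) in the order $h_{zz}$, $h_{\mu z}$, $h_{\mu\nu}$. The estimate for $h_{zz}$ in Lemma 2 controls the terms $z^{-1}\partial_\mu h_{zz}$ and $\ell^{-1}h_{zz}$ that enter the next two problems. The solution therefore satisfies
$$\|h\|\lesssim\|f\|_{\mathcal Y}+\|f_{zz}\|_{\mathcal Y_*}+\|b\| .$$
The multilinear estimates behind (12) and (15) also give $f$ and $b$ Lipschitz constants $\lesssim\epsilon+\|h\|$. For small $\epsilon$, independently of $\ell$, we thus have a contraction on a ball of radius $O(\epsilon)$ in $\mathcal X$. Its fixed point solves $H_{ab}=0$ and the boundary conditions.

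The norm controls $s-4$ tangential derivatives of $\partial^2h$. Solving $H_{ab}=0$ for $\partial_z^2h$ and differentiating then shows that $h\in C^{s-2}$.

By (10), the orthonormal Weyl components are $\lesssim\epsilon\ell^{-2}z^2(1+z)^{-11/4}$. Decay as $r\to\infty$ follows from the Riemann–Lebesgue lemma. This proves (i).

### 4.2. Recovery of the Einstein equations

It remains to show that $\xi=0$. For $\mathcal R_{ab}=R_{ab}+4g_{ab}/\ell^2$, the contracted Bianchi identity reads
$$\nabla^a\mathcal R_{ab}-\tfrac12\partial_b\mathcal R^a{}_a-3z^{-1}\mathcal R_{ab}\nabla^az=0.$$
Inserting (5) with $H_{ab}=0$ gives
$$z^3\nabla^a(z^{-3}\nabla_a\xi_b)+3z^{-2}\xi^z\delta^z_b+V_{ab}\xi^a=0,\qquad V_{ab}=\hat R_{ab}-3z^{-1}\Gamma^z_{ab}.\tag{16}$$
Here $\|V\|_{\mathcal W_2}\lesssim\epsilon$. Since $\xi\in\mathcal W_1$ and $\partial\xi\in\mathcal W_2$, both are bounded in $L^2(\mathbb R^3)$ uniformly in $z$. In particular
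$$I=\int z^{-3}\sum_{a,b}(\partial_a\xi_b)^2\,d^3x\,dz<\infty .$$

On the brane, $\xi$ is tangential. The Codazzi equation, together with (2) and (8), gives $\mathcal R_{ab}n^a\xi^b=0$ there. For the $\hat g$-unit normal $\hat n$, this means
$$\hat n^a\xi^b\nabla_a\xi_b=\xi^a\xi^b\nabla_b\hat n_a=(2N)^{-1}\xi^\mu\xi^\nu\partial_zh_{\mu\nu}.$$
Multiply (16) by $z^{-3}\xi^b$ and integrate at fixed $t$. There is no contribution from infinity, so
$$\int z^{-3}\big[\nabla_a\xi_b\nabla^a\xi^b-3z^{-2}(\xi^z)^2-V_{ab}\xi^a\xi^b\big]\sqrt{-\hat g}\,d^3x\,dz=\ell^{-2}\int_{z=\ell}U^{\mu\nu}\xi_\mu\xi_\nu\,d^3x.\tag{17}$$
Here $U(\mathbf x)$ is the boundary value of a function with $\mathcal W_2$ norm $\lesssim\epsilon$. We estimate the four terms in turn.

1. Staticity gives $\xi_t=0$ and removes the mixed time-space components of $\nabla\xi$, so the first integrand is a sum of squares. Applying (11) to $\sum(\Gamma^c_{ab})^2$ shows that the first term is at least $(1-O(\epsilon))I$.

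2. Since $\xi_z(\ell)=0$, Hardy's inequality gives $\int z^{-5}\xi_z^2\,dz\le\frac14\int z^{-3}(\partial_z\xi_z)^2dz$. Applying (11) to $(\hat g^{z\mu}/z)^2$ controls the rest of $\xi^z$. So the second term has size at most $(\frac34+O(\epsilon))I$.

3. The third term is $O(\epsilon)I$ by (11).

4. Put $J(z)=\int U^{\mu\nu}(\mathbf x)\,\xi_\mu\xi_\nu(\mathbf x,z)\,d^3x$. Applying (11) to $U$ and to $U^2$ gives $|J|+|J'|\lesssim\epsilon\|\partial\xi(z)\|_{L^2}^2$. As $\ell\le1$,
$$\ell^{-2}|J(\ell)|\le\int_\ell^{2\ell}\big(\ell^{-3}|J|+\ell^{-2}|J'|\big)dz\lesssim\epsilon I .$$

Thus (17) gives $(\frac14-O(\epsilon))I\le0$. So $\xi$ is constant, and being square integrable in $\mathbf x$ it vanishes. By (5), equation (1) holds.

### 4.3. Total mass

Testing (I) and (III) against their homogeneous solutions gives
$$y_{\rm I}(\ell)=-\frac{K_2(k\ell)b+\ell\int_\ell^\infty z^{-1}K_2(kz)f\,dz}{kK_1(k\ell)},\qquad y_{\rm III}(\ell)=-\frac{K_1(k\ell)b+\ell^2\int_\ell^\infty z^{-2}K_1(kz)f\,dz}{kK_2(k\ell)}.\tag{18}$$
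As $k\to0$, both $k^2y_{\rm I}/2$ and $2y_{\rm III}/\ell^2$ tend to $-b/\ell-\ell^2\int z^{-3}f\,dz$, each with its own data. These data are continuous at $\mathbf k=0$ by Lemma 1. Hence $k^2\tilde h_{tt}(\mathbf k,\ell)$ is bounded and has a limit, which defines $8\pi GM$. By dominated convergence, $a\,h_{tt}(a\mathbf x,\ell)\to2GM/r$ locally in $L^2$ as $a\to\infty$. So $M$ is the Newtonian mass.

At first order in $\epsilon$, (18) gives the Garriga–Tanaka field [2],
$$\tilde h_{\mu\nu}=8\pi G\Big[\frac{2\tilde T_{\mu\nu}-\tilde T\eta_{\mu\nu}}{k^2}+\mathcal K\tilde S_{\mu\nu}\Big],\qquad \mathcal K=\frac{\ell K_0(k\ell)}{kK_1(k\ell)}.\tag{19}$$
The remainder contributes $O(\epsilon^2)$ to $GM$. Flat-space conservation gives $\int T_{ii}\,d^3x=0$, and (iii) follows.

### 4.4. Size of the nonlocal terms

The Weyl tensor of an Einstein metric is divergence free. In the conformal frame this reads $\nabla_a(z^{-2}\mathcal C^a{}_{\mu z\nu})=0$, that is,
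$$\partial_z(z^{-2}\mathcal C^z{}_{\mu z\nu})=-z^{-2}\big(\partial_\kappa\mathcal C^\kappa{}_{\mu z\nu}+\Gamma\mathcal C\ \text{terms}\big),$$
where $\kappa$ is a brane index. Every monomial in the bracket carries an odd number of labels $z$, so one of its factors does too.

The factor $\partial_z^2h_{\mu z}$ does not occur in the curvature. The possible odd factors are therefore $\hat g^{\mu z}$, $h_{\mu z}$, $\partial_zh_{\mu\nu}$, $\partial_zh_{zz}$ and their tangential derivatives. Each is $\lesssim\epsilon\min(z,1)$, and all other factors are bounded.

On the brane $\mathcal C^z{}_{\mu z\nu}=E_{\mu\nu}$. Integrating from infinity, we find
$$|E_{\mu\nu}|\lesssim\epsilon\ell^2\int_\ell^\infty z^{-2}\min(z,1)\,dz=\epsilon\ell^2\,[1+\ln(1/\ell)].$$
The quadratic term in (3) is $O(\epsilon^2\ell^2)$. This proves (iv) and completes the proof of Theorem 1. ∎

## 5. Some physical features of the model

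Sections 5.1–5.3 are leading-order statements in the amplitude of the source. They use (19) and the representation [17]
$$\mathcal K=\int_0^\infty\frac{d\mu(m)}{k^2+m^2},\qquad d\mu=\frac{4\,dm}{\pi^2m\,[J_1^2(m\ell)+Y_1^2(m\ell)]}>0.$$

### 5.1. The nonlocal energy density

Put $\tau=3S_{tt}=2\rho+p_r+2p_t$ and $\tilde\psi=\mathcal K\tilde\tau$. The second term in (19) shifts $A$ by $-4\pi G\psi/3$. Its Einstein tensor gives
$$\rho_W=-\frac{\Delta\psi}6=\frac16\int d\mu\,m^2\!\int\frac{e^{-m|\mathbf x-\mathbf y|}}{4\pi|\mathbf x-\mathbf y|}\,[\tau(\mathbf x)-\tau(\mathbf y)]\,d^3y.$$
By (9), $\tau\ge-\rho_0$, with equality in the core. Hence $\rho_W<0$ throughout the core. At large $r$, using $d\mu\simeq\ell^2m\,dm$, we get $\rho_W\simeq-M\ell^2/(2\pi r^5)$. The regular bulk thus yields neither $\mathcal U=0$ nor an exactly Schwarzschild exterior, both of which were assumed in [10].

### 5.2. Proper thickness, energy and entropy of the shell

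The bulk changes the enclosed mass by $-\frac{2\pi}3r^2\psi'$. As in [8, 10], we take the entropy density proportional to $\sqrt p=\sqrt{\rho_s}/A$. Fix $\rho_s$ and the areal radii of the two faces of the shell. Relative to general relativity, its proper thickness $D$, effective energy $\mathcal E$ and entropy $\mathcal S$ change by
$$\delta D=-\frac{2\pi G}3\int_{r_2}^{r_3}r\psi'\,dr,\qquad \delta\mathcal E=-\frac{2\pi}3\big[r^2\psi'\big]_{r_2}^{r_3},\qquad \frac{\delta\mathcal S}{\mathcal S}=\frac{2\pi G}{r_3^3-r_2^3}\int_{r_2}^{r_3}r^2(2\psi-r\psi')\,dr .$$
For $\ell\ll R$ we have $\psi=\ell^2\ln(R/\ell)\,\tau+O(\ell^2)$, and $\tau=5\rho_s$ in the shell. Therefore
$$\delta\mathcal S/\mathcal S\simeq(5\rho_s/\lambda)\ln(R/\ell).$$
All three quantities thus receive bulk corrections. In the thin-shell model of [10], the thickness and the entropy did not.

### 5.3. The need for anisotropic matter

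It has been suggested that the Weyl anisotropy can supply the anisotropy required by [9]; see [10, 12]. In a weak field with a regular bulk it does not.

For a perfect fluid the pressure is of second order, and (8) gives $p(0)=\int_0^\infty\rho\,\Phi'\,dr$, with $\Phi=A-1$. By (19), $\Phi=\Phi_0+\frac23\int d\mu\,\Phi_m$, where $(\Delta-m^2)\Phi_m=4\pi G\rho$. For each $m\ge0$,
$$4\pi G\int_0^\infty\rho\,\Phi_m'\,dr=\tfrac12m^2\Phi_m(0)^2+2\int_0^\infty\frac{\Phi_m'^2}r\,dr>0.$$
Hence $p(0)>0$ at this order, which excludes a dark energy core.

### 5.4. Ultracompact configurations

**Theorem 2.** *Let $\gamma_0$ be a smooth, static, spherically symmetric metric on $\mathbb R\times\mathbb R^3$, with $A>0$, that is Schwarzschild outside a ball. Let $T^0_{\mu\nu}=G_{\mu\nu}[\gamma_0]/8\pi G$. For all sufficiently small $\ell$, equations (1) and (2) have a static solution with*
$$\gamma=\gamma_0+O(\ell^2),\qquad T_{\mu\nu}=T^0_{\mu\nu}+O(\ell^{6/5})$$
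*uniformly on the brane. Its bulk is smooth up to and including a nondegenerate horizon, which does not meet the brane.*

The theorem applies to any smooth gravastar, however close to its Schwarzschild radius, with constants depending on $\gamma_0$. The proof starts from a slowly varying black brane, as in fluid/gravity duality [18]. It uses the maximum principle as in [19], and cuts the bulk near its conformal boundary as in [7]. Static fillings near a given nondegenerate one were constructed in [20].

*Proof.* We first work with unit AdS radius and Euclidean time $\theta$. Write $\gamma_0=A^2\bar\gamma$ with $\bar\gamma=d\theta^2+\bar g$, and let $P$ be the Schouten tensor of $\bar\gamma$. For small $z_h$, put $w=(z/z_h)^4$ and
$$g_*=\frac1{z^2}\Big[(1-w)d\theta^2+\frac{dz^2}{1-w}+\bar g\Big]-\chi(w)P,\qquad0<z\le z_h .$$
Here $\theta$ has period $\pi z_h$, and the cutoff $\chi$ equals 1 near $w=0$ and 0 near $w=1$. This metric is smooth and complete, with geometry bounded uniformly in $z_h$.

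Without the last term, $\mathrm{Ric}+4g_*=\mathrm{Ric}[\bar g]$, which has norm $O(z^2)$. The last term is the first Fefferman–Graham correction [21]. It leaves an error $O(z^4+z^2w)$ near $w=0$. So the error is $O(z_h^2w)$ everywhere, together with its covariant derivatives.

We solve the DeTurck equation $R_{ab}+4g_{ab}=\nabla_{(a}\zeta_{b)}$, where $\zeta^a=g^{bc}(\Gamma^a_{bc}-\Gamma^a_{*bc})$. Twice its linearization at $g_*$ is $\nabla^*\nabla-2\mathring R+O(z_h^2)$, where $\mathring R$ is the curvature acting on symmetric tensors.

Up to $O(z_h^2)$, the sectional curvatures are $-1+3w$ in the $\theta z$ plane, $-1-w$ in the $\theta i$ and $zi$ planes, and $-1+w$ in the $ij$ planes. The largest eigenvalue of $\mathring R$ is then $1+5w$, attained on $\mathrm{diag}(3,3,-2,-2,-2)$. Furthermore,
$$(-\nabla^2-2-10w)\,w^j=\big[16j(1-j)-2+(16j^2-10)w+O(z_h^2)\big]w^j .$$
For $j=4/5$ the bracket exceeds $1/2$ when $z_h$ is small.

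Kato's inequality and the maximum principle on an exhaustion, followed by Schauder estimates, now invert the linearization on Hölder spaces with weight $w^{4/5}$. The bound is uniform in $z_h$. Uniqueness follows from the barrier $w^{0.79}\sqrt{1+r^2}$. A contraction gives a solution $g=g_*+O(z_h^2w^{4/5})$, which is smooth by elliptic regularity.

The Bianchi identity gives $\nabla^2\zeta_a+R_{ab}\zeta^b=0$, with $\mathrm{Ric}\le-3g$. Since $\zeta$ is bounded and vanishes as $w\to0$, the barrier $\sqrt{1+r^2}$ forces $\zeta=0$. So $g$ is Einstein. By uniqueness it is invariant under $O(3)$ and under translations and reflection of $\theta$. It therefore continues to a static Lorentzian metric with a regular horizon at $w=1$.

Now fix $z_h$, multiply $g$ by $\ell^2$, and keep the region $z\ge Z=\ell/A$. Near $z=0$,
$$z^2\ell^{-2}g=dz^2+\bar\gamma-z^2P+O(z^{16/5}),$$
and the remainder keeps its order under $z\partial$. The induced metric is thus $\gamma_0+O(\ell^2)$. With $v=\ln A$, and with derivatives and indices referring to $\bar\gamma$, the graph $z=Z$ has
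$$\ell K^\mu{}_\nu=-\delta^\mu_\nu-Z^2\big(P-\nabla\nabla v+dv\,dv-\tfrac12|dv|^2\bar\gamma\big)^\mu{}_\nu+O(\ell^{16/5}).$$
The tensor in parentheses is the Schouten tensor of $\gamma_0$, which equals $4\pi GS^0_{\mu\nu}$. Also $Z^2\bar\gamma^{-1}=\ell^2\gamma_0^{-1}$. Defining $T_{\mu\nu}$ by (2), we obtain $S_{\mu\nu}=S^0_{\mu\nu}+O(\ell^{6/5})$, as required. ∎

## 6. Discussion

Earlier braneworld gravastars [10–14] solve the projected equations for a chosen Weyl term or metric ansatz. Theorem 1 provides solutions of the 5D theory itself, with the Mazur–Mottola equations of state holding exactly in the core, shell and exterior.

Since $\epsilon_0$ does not depend on $\ell$, the allowed compactness does not shrink for objects much larger than the AdS radius. In that regime the nonlinear Einstein equations are recovered with an error of order $(\ell/R)^2\ln(R/\ell)$. The bulk also gives results that differ from the closure $\mathcal U=0$. At leading order, the nonlocal energy density is negative in the core and the shell entropy depends on the brane tension.

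Our results stop short of an exact black hole mimicker. The constant $\epsilon_0$ is not explicit, and it depends on the widths of the layers. Theorem 2 reaches any compactness, but its residual stress need not vanish in the exterior or obey energy conditions. Removing that residual at high compactness remains open, as does the stability of both families.
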